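\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Af}{\mathbf A_f}
\newcommand{\F}{\mathcal F_d}
\newcommand{\LL}{\mathcal L}
\newcommand{\step}[1]{\par\medskip\noindent{\it Step #1.}}

\begin{document}

\title[Distribution of Fourier-Mukai partners]
{Distribution of the polarized Fourier-Mukai partners of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a K3 surface of Picard number at least three and large
discriminant, almost all polarizations of a fixed degree lie outside any
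given proper subvariety of the moduli space. In Picard number at least six
we determine exactly when these polarizations, and the polarized
Fourier-Mukai partners, become equidistributed. Three applications follow.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By the work of Mukai [Mu] and Orlov [Or], two projective K3 surfaces have
equivalent derived categories exactly when their transcendental lattices are
Hodge isometric. Hosono, Lian, Oguiso and Yau [HLOY] used this to count the
Fourier-Mukai (FM) partners of a K3 surface $X$. They also found a pair of
partners which cannot be separated in the moduli of unpolarized K3 surfaces.

This note asks where the partners lie. Let $\F$ be the $19$-dimensional
moduli space of K3 surfaces with a polarization of degree $2d$. The
polarizations of $X$ give a finite subset $P_d(X)$ of $\F$, and those of all
its FM partners give a finite subset $FM_d(X)$. Write $\rho(X)$ for the
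Picard number and put $\Delta(X)=|\det NS(X)|$. Our first main result
(Theorem \ref{thm:zar}) says that, for every proper closed algebraic subset
$Z\subset\F$,
$$
|P_d(X)\cap Z|\le C(Z)\,\Delta(X)^{-\delta}\,|P_d(X)|
\qquad\text{whenever }\rho(X)\ge3 ,
$$
where $\delta>0$ is absolute. Thus a K3 surface of large discriminant,
however special it is, has projective models satisfying any prescribed
condition of general position. Nothing is assumed about the period of $X$.
The bound on $\rho(X)$ is sharp: the estimate fails for the surfaces of
Picard number $2$ and prime discriminant considered in [HLOY, \S3].

The second main result (Theorem \ref{thm:equi}) concerns the Euclidean
topology. For a sequence with $\rho(X_k)\ge6$, the sets $P_d(X_k)$ and
$FM_d(X_k)$ become equidistributed in $\F$ if and only if the length of the
shortest transcendental class of $X_k$, measured in the Hodge metric, tends
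to infinity.

\medskip
We describe $FM_d(X)$ by lattices in \S1, prove the first theorem in \S2 and
\S3, and prove the second in \S4 and Appendix A. There are three
applications in \S5.

First, apart from finitely many N\'eron-Severi lattices, a K3 surface with
$\rho\ge3$ which has a polarization of degree $2d$ has one whose linear
system contains exactly the Yau-Zaslow number of rational curves, all of
them nodal (Corollary \ref{cor:zar}).

Next, a property of K3 surfaces which holds on some open subset of $\F$,
however small, holds for every K3 surface with $\rho\ge13$ and no short
transcendental class. Beilinson's Hodge-$\mathcal D$-conjecture is an example
(Corollary \ref{cor:open}).

Finally, {\it any} two projective K3 surfaces are the central fibres of two
projective families over a disk which have isomorphic fibres at a sequence
of points tending to the centre (Theorem \ref{thm:insep}). So the
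conclusion of [HLOY, Theorem 4.1] holds for every pair.

\medskip
The finiteness of $P_d(X)$ is due to Sterk [St]. Polarized FM partners were
counted by Hulek and Ploog [HP], and different quartic models of one surface
were studied by Oguiso [Og]. Verbitsky [Ve] proved density results for
isomorphism classes in the unpolarized period domain. Equidistribution of
special subvarieties goes back to Clozel and Ullmo [CU]; our sets are finite
subsets of such subvarieties. When $\rho(X)=20$ they consist of CM points,
and the Andr\'e-Oort conjecture [Ts] could replace \S3. In general they lie
in a Hecke orbit which varies with $X$.

Our methods come from several sources. The argument of \S2 uses Kneser's
neighbours [Kn]. In \S3 we follow the strategy of Pila and Zannier [PZ], as
adapted to Hecke orbits by Orr [O1], with the set $P_d(X)$ in place of a
Galois orbit. The use of $q$-adic unipotent dynamics for a definite
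orthogonal group in \S4 is the idea of Ellenberg and Venkatesh [EV], and we
rely on the limit theorem of Gorodnik and Oh [GO].

We do not answer the two class number questions recalled in [HLOY], which
belong to Picard number $2$. We also leave open equidistribution for
$\rho=3$, and for $\rho=4,5$ we prove it only under a local condition.

\section{Polarized FM partners and unimodular lattices}

In this section we state the main theorems and translate them into lattice
theory. All K3 surfaces are complex and projective. We refer to [Hu] for
standard facts about them.

Let $\Lambda$ be the K3 lattice. Fix $d\ge1$ and a primitive vector
$h\in\Lambda$ with $(h,h)=2d$; it is unique up to $O(\Lambda)$. Put
$L=h^\perp$ and $V=L\otimes\Q$, let $\Gamma$ be the stabilizer of $h$ in
$O(\Lambda)$, and set
$$
D=\{[\omega]\in\mathbf P(L\otimes\C)\mid(\omega,\omega)=0,\
(\omega,\bar\omega)>0\},\qquad \pi:D\to\F=\Gamma\backslash D .
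$$
The group $\Gamma$ contains reflections. It also contains an element of
determinant $1$ exchanging the two components of $D$, namely $-1$ on a
hyperbolic plane of $L$. The variety $\F$ is irreducible and
quasi-projective. Its points are the isomorphism classes of pairs $(Y,H)$,
where $Y$ is a K3 surface and $H$ is a primitive nef class of square $2d$. We
call such an $H$ a {\it polarization}; the non-ample ones form a divisor in
$\F$. The invariant volume form on $D$ gives a probability measure $\mu$ on
$\F$.

For $[\omega]\in D$ and $v\in V\otimes\R$, write $v=v_++v_-$, where $v_+$
lies in the plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$,
and $v_-$ is orthogonal to it. The Hodge metric is
$\|v\|_\omega^2=(v_+,v_+)-(v_-,v_-)$. The same formula defines a metric on the
transcendental lattice $T(X)$ of any K3 surface.

\begin{definition}
Let $P_d(X)$ be the set of $(Y,H)\in\F$ with $Y\cong X$, and let $FM_d(X)$ be
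the union of the $P_d(Y)$ over all FM partners $Y$ of $X$. Let $s(X)$ be the
least Hodge length of a non-zero vector of $T(X)$.
\end{definition}

Both $\Delta(X)$ and $s(X)$ are derived invariants. The set $P_d(X)$ is
non-empty exactly when $NS(X)$ has a primitive vector of square $2d$. This
is automatic for $\rho(X)\ge13$, as $NS(X)$ then contains a hyperbolic plane
[Ni, Corollary 1.13.5].

\begin{theorem}\label{thm:zar}
Let $Z\subsetneq\F$ be a closed algebraic subset, and put $\delta=10^{-4}$.
There is a constant $C$ such that every K3 surface $X$ with $\rho(X)\ge3$
satisfies
$$
|P_d(X)\cap Z|\le C\,\Delta(X)^{-\delta}\,|P_d(X)| .
$$
The same inequality holds for $FM_d(X)$.
\end{theorem}

A sequence of non-empty finite subsets of $\F$ is {\it equidistributed} if
their uniform probability measures converge weakly to $\mu$.

\begin{theorem}\label{thm:equi}
Let $X_1,X_2,\dots$ be K3 surfaces with $P_d(X_k)\ne\emptyset$. Assume either
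that $\rho(X_k)\ge6$ for all $k$, or that $\rho(X_k)\ge4$ for all $k$ and
some prime divides none of the numbers $2d\Delta(X_k)$. Then the following
are equivalent:
\begin{enumerate}
\item[1)] $s(X_k)\to\infty$;
\item[2)] the sets $P_d(X_k)$ are equidistributed;
\item[3)] the sets $FM_d(X_k)$ are equidistributed;
\item[4)] each non-empty Euclidean open subset of $\F$ meets $FM_d(X_k)$ for
all large $k$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
Theorem \ref{thm:zar} is false for $\rho=2$. For a prime $p\equiv1\bmod4d$,
consider the even lattice
$$
S_p=\begin{pmatrix}2d&1\\1&(1-p)/2d\end{pmatrix},\qquad\det S_p=-p .
$$
If $NS(X)\cong S_p$, every isometry of $NS(X)$ acts by $\pm1$ on the
discriminant group, and so extends to a Hodge isometry of $H^2(X,\Z)$. The
primitive vectors of square $2d$ in $S_p$ form at most $2d$ orbits, so
$|P_d(X)|\le2d$. On the other hand, a very general hyperplane section $Z$ of
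$\F$ contains a point with N\'eron-Severi lattice $S_p$ for every such $p$.
\qed

\medskip
Now fix $X$ with $\rho(X)\ge3$ and $P_d(X)\neq\emptyset$. Identify
$H^2(X,\Z)$ with $\Lambda$ so that $h$ is a polarization. Write $T=T(X)$ and
$\Delta=\Delta(X)$, and let $\omega$ be the period. We have an orthogonal
decomposition
$$
\Lambda\otimes\Q=\Q h\oplus R\oplus T_\Q ,
$$
where $R$ is negative definite of dimension $r=\rho(X)-1\le19$. The group $G$
of Hodge isometries of $T$ is cyclic of order at most $66$ [HLOY, Appendix
B]. We let $G$ and $O(R)$ act as the identity on the other two summands. Then
$G$, $O(R)$ and the adelic group $Spin(R\otimes\Af)$ act on the set
$$
\LL=\{M\subset\Lambda\otimes\Q\ \text{even unimodular of rank }22\mid
M\cap\Q h=\Z h,\ M\cap T_\Q=T\}.
$$
For $M\in\LL$ the triple $(M,h,\omega)$ defines a point $x(M)\in\F$. Put
$N(M)=M\cap R$. The index of $\Z h\oplus N(M)$ in $M\cap T^\perp$ divides
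$2d$, so
\begin{equation}\label{eq:det}
|\det N(M)|\ge\Delta/2d\qquad\text{and}\qquad \det N(M)\mid 2d\Delta .
\end{equation}
By reduction theory there are finitely many $N(M)$ up to $SO(R)$, and each
comes from finitely many $M$. Hence $SO(R)\backslash\LL$ is finite.

Let $w(M)$ be the reciprocal of the order of the stabilizer of $M$ in
$SO(R)$. The {\it weight} $w(\mathcal A)$ of an $SO(R)$-invariant subset
$\mathcal A\subset\LL$ is the sum of $w(M)$ over
$SO(R)\backslash\mathcal A$. We call $\mathcal A$ {\it stable} if it is also
invariant under $Spin(R\otimes\Af)$.

\begin{lemma}\label{lem:count}
{\rm 1)} The map $x$ induces a bijection
$(G\times O(R))\backslash\LL\to FM_d(X)$.

{\rm 2)} For $y\in FM_d(X)$ we have $w(x^{-1}(y))=2|G|/|\Gamma_y|$, where
$\Gamma_y\subset\Gamma$ is the stabilizer of a point of $D$ over $y$.

{\rm 3)} The set $\LL(X)=x^{-1}(P_d(X))$ is stable.
\end{lemma}

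\begin{proof}
The first assertion is a polarized form of [HLOY, Theorem 2.4]. The surface
underlying $x(M)$ has transcendental lattice $T$, so it is a partner of $X$.
Conversely let $(Y,H)\in FM_d(X)$. By Witt's theorem, a Hodge isometry
$T(Y)\to T$ and the assignment $H\mapsto h$ extend to an isometry
$H^2(Y,\Q)\to\Lambda\otimes\Q$. The image of $H^2(Y,\Z)$ lies in $\LL$.
Finally, the Hodge isometries $M_1\to M_2$ fixing $h$ are exactly the
elements of $G\times O(R)$ carrying $M_1$ to $M_2$. This proves 1). It also
proves 2), because $SO(R)$ is normal of index $2|G|$ in $G\times O(R)$.

The space $S=\Q h\oplus R$ is indefinite of dimension at least $3$. By strong
approximation, $Spin(S)$ is dense in $Spin(S\otimes\Af)$. So for
$n\in Spin(R\otimes\Af)$ and $M\in\LL$ we have $nM=\gamma M$ for some
$\gamma\in SO(S)$. This $\gamma$ is a Hodge isometry from $M$ to $nM$, and
3) follows from the Torelli theorem.
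\end{proof}

The $\Gamma_y$ are finite subgroups of $GL_{22}(\Z)$, so their orders are
bounded. Weights and cardinalities therefore agree up to absolute constants.

\section{Neighbours, class numbers and special subvarieties}

Here we treat two kinds of subsets of $\F$. For $B>0$, let $Z_B$ be the set
of points $\pi([\eta])$ such that $\eta$ is orthogonal to a non-zero $u\in L$
with $|(u,u)|\le B$. For a monic irreducible polynomial $f\in\Z[t]$ of degree
$3$ or $7$, let $Z_f$ be the set of points at which $L$ has a self-adjoint
Hodge endomorphism $\varphi$ with $f(\varphi)=0$. Implied constants may
depend on $d$, $B$ and $f$, but not on $X$.

\begin{proposition}\label{prop:special}
Put $\delta_0=1/5000$. If $\rho(X)\ge3$ and $P_d(X)\neq\emptyset$, then
$$
|P_d(X)|\gg\Delta^{\delta_0},\qquad
|P_d(X)\cap(Z_B\cup Z_f)|\ll\Delta^{-\delta_0}|P_d(X)| .
$$
\end{proposition}

For $M\in\LL$, let $m(M)$ be the minimum of $|(u,u)|$ over the non-zero
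$u\in N(M)$. Thus $x(M)\in Z_B$ if and only if $m(M)\le B$. The next lemma
turns small endomorphisms into short vectors.

\begin{lemma}\label{lem:endo}
Let $\psi\neq0$ be an endomorphism of $M\in\LL$ which vanishes on
$\Z h\oplus T$. Suppose that $\psi$ restricts to a normal operator on $R$
whose eigenvalues have modulus at most $c$. Then $m(M)\le19c$.
\end{lemma}

\begin{proof}
Let $K=M\cap\psi(R)$, of rank $j\le19$. The kernel of $\psi$ is orthogonal to
$K$ and complementary to it. Since $M$ is unimodular and $K$ is primitive,
orthogonal projection maps $M$ onto $K^*$. Hence $\psi(K^*)=\psi(M)\subset K$,
and
$$
|\det K|=[K^*:K]\le[K^*:\psi(K^*)]\le c^j .
$$
Minkowski's theorem gives a non-zero $u\in K$ with $|(u,u)|\le jc$.
\end{proof}

We prove Proposition \ref{prop:special} in five steps, assuming as we may
that $\Delta$ is large. In Steps 0--3 we suppose that $r\ge3$.

\step0 {\it Neighbours.}
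Let $q\nmid2d\Delta$ be a prime and $M\in\LL$, and put $N=N(M)$. By
\eqref{eq:det}, $N\otimes\Z_q$ is a unimodular orthogonal summand of
$M\otimes\Z_q$. Call $M'\in\LL$ a $q$-{\it neighbour} of $M$ if
$[M:M\cap M']=q$. This relation is symmetric. As in [Kn], the neighbours of
$M$ correspond bijectively to the isotropic lines $\ell\subset N/qN$, by
$$
M_\ell=\{y\in M\mid(y,v)\equiv0\bmod q\}+\Z\,\frac vq ,
$$
where $v\in N$ spans $\ell$ and $(v,v)\equiv0\bmod 2q^2$. The number $n_q$ of
these lines depends only on $R\otimes\Q_q$ and is at least $q^{r-2}$. The
quadratic form does not vanish identically on a hyperplane of $N/qN$, so a
hyperplane contains at most $3q^{r-3}$ of them. The group
$Spin(N\otimes\Z_q)$ permutes them transitively.

Let $\mathcal A$ be stable, and let $\mathcal A'$ be the set of all
$q$-neighbours of its members. Then $\mathcal A'$ is stable. By the
transitivity just noted, every neighbour of a member of $\mathcal A'$ lies in
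$\mathcal A$. For an $SO(R)$-invariant subset $\mathcal B\subset\mathcal A$,
let $n(M,\mathcal B)$ be the number of neighbours of $M$ in $\mathcal B$.
Then
\begin{equation}\label{eq:double}
w(\mathcal B)=\sum_{M\in SO(R)\backslash\mathcal A'}
w(M)\,\frac{n(M,\mathcal B)}{n_q} .
\end{equation}
Indeed, $n_q$ times either side counts the $SO(R)$-orbits of neighbouring
pairs $(M,M')$ with $M'\in\mathcal B$, each with the reciprocal of the order
of its stabilizer. In particular $w(\mathcal A')=w(\mathcal A)$.

\step1 {\it In any stable set $\mathcal A$, the lattices with
$m(M)\le\Delta^{1/2000}$ have weight $\ll\Delta^{-1/200}w(\mathcal A)$.}

\begin{proof}
Choose a prime $q\nmid2d\Delta$ with $\Delta^{1/100}\le q\le2\Delta^{1/100}$.
This is possible because $2d\Delta$ has $O(\log\Delta)$ prime factors. Let
$M\in\LL$ be arbitrary, put $N=N(M)$, and write $|u|=|(u,u)|^{1/2}$.

The vectors of $N$ with $|u|\le q^2$ do not span $R$. Otherwise
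$|\det N|\le q^{4r}\le q^{76}$, contrary to \eqref{eq:det}. So their
reductions lie in one hyperplane of $N/qN$. The number of non-zero $u\in N$
with $|u|\le q^{1/40}$ is at most $(2q^{1/40}+1)^r\ll q^{1/2}$. None of them
lies in $qN$, so each defines a hyperplane $u^\perp\subset N/qN$. All these
hyperplanes together contain $O(q^{-1/2}n_q)$ isotropic lines.

Let $\ell$ be any other isotropic line, and suppose that $y\in N(M_\ell)$
satisfies $0<|y|\le q^{1/40}$. If $y\in M$, then $\ell\subset y^\perp$. If
$y\notin M$, then $qy\in N$ spans $\ell$ and $|qy|\le q^2$. Both cases have
been excluded, so $m(M_\ell)>q^{1/20}\ge\Delta^{1/2000}$. Now apply
\eqref{eq:double}.
\end{proof}

Taking $\mathcal A=\LL(X)$ gives the bound for $Z_B$. In the next two steps,
$q\nmid2d\Delta$ is a prime with
$\Delta^{\delta_0}\le q\le2\Delta^{\delta_0}$ modulo which $f$ is
irreducible. It exists by Chebotarev's theorem, since a transitive
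permutation group of prime degree contains a full cycle. We form
$\mathcal A'$ from $\mathcal A=\LL(X)$ with this prime, and call
$M\in\mathcal A'$ {\it good} if $m(M)>\Delta^{1/2000}$. By Step 1, the
remaining members of $\mathcal A'$ have weight
$\ll\Delta^{-1/200}w(\mathcal A)$. Note that $q^2\le4\Delta^{1/2500}$.

\step2 {\it We have $|P_d(X)|\gg\Delta^{\delta_0}$.}

\begin{proof}
Take a good $M$. Suppose that $\gamma\in SO(R)$ carries a neighbour $M_1$ of
$M$ to a neighbour $M_2$. Since $qM\subset M_1$ and $qM_2\subset M$, the
operator $q^2(\gamma-1)$ is an endomorphism of $M$. If it were non-zero,
Lemma \ref{lem:endo} would give $m(M)\le38q^2$. So $\gamma=1$, and the
$n_q\ge q$ neighbours of $M$ are distinct in $SO(R)\backslash\LL(X)$.
\end{proof}

\step3 {\it The bound for $Z_f$ holds.}

\begin{proof}
By \eqref{eq:double}, it is enough to show that a good $M$ has at most $7$
neighbours $M'$ with $x(M')\in Z_f$. For such a neighbour, $M'\cap V$ has a
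self-adjoint Hodge endomorphism annihilated by $f$. It preserves $R$ and
$T_\Q$, and multiplies $\omega$ by a root of $f$.

Suppose that two neighbours $M_1\ne M_2$ have such endomorphisms
$\varphi_1,\varphi_2$ with the same root. Then $\varphi_1-\varphi_2$ kills
$\omega$, and hence $T$. Extend both by zero on $h$. Since
$2dM_i\subset\Z h\oplus(M_i\cap V)$, the operator
$2dq^2(\varphi_1-\varphi_2)$ is an endomorphism of $M$. It is self-adjoint on
$R$, with norm $O(q^2)$. As $M$ is good, Lemma \ref{lem:endo} gives
$\varphi_1=\varphi_2$. Therefore
$$
(M_1\cap V)/(M_1\cap M_2\cap V)
$$
is a module over $\Z[t]/(f)$. Its order is $q$ or $q^2$. This is impossible,
because $\Z[t]/(q,f)$ is a field with at least $q^3$ elements.
\end{proof}

\step4 {\it The proposition holds when $r=2$.}

\begin{proof}
At a point of $P_d(X)\cap Z_f$, the space $R$ would be a vector space over
$\Q[t]/(f)$. So there is no such point.

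Let $M\in\LL(X)$ and $N=N(M)$. The even Clifford algebra $E=C^+(R)$ is an
imaginary quadratic field, and $\mathcal O=C^+(N)$ is its order of
discriminant $-|\det N|$. We have $SO(R)=E^\times/\Q^\times$, with $z$ acting
on $R\cong E$ as $z/\bar z$, and similarly over $\Q_p$ and $\Af$. As $M$ is
even unimodular, a rotation preserves $M\otimes\Z_p$ exactly when it lifts
to a unit of $C^+(M)\otimes\Z_p$. As $N$ is primitive,
$C^+(M)\cap E=\mathcal O$. Hence the $SO(R\otimes\Af)$-orbit of $M$, taken
modulo $SO(R)$, is a torsor under $\mathrm{Pic}\,\mathcal O$.

The group $Spin(R\otimes\Af)$ consists of the ideles $y/\bar y$, so its image
in $\mathrm{Pic}\,\mathcal O$ is the subgroup of squares. Siegel's theorem and
genus theory give
$$
|\mathrm{Pic}\,\mathcal O|\gg_\epsilon\Delta^{1/2-\epsilon},\qquad
|(\mathrm{Pic}\,\mathcal O)[2]|\ll_\epsilon\Delta^\epsilon .
$$
Thus the $Spin(R\otimes\Af)$-orbit of $M$ contains $\gg\Delta^{1/3}$ classes,
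which proves the first estimate.

Write the binary form $-(u,u)/2$ on $N$ as $c$ times a primitive form. The
integer $c$ is constant on this orbit. If $c>B$, no member of the orbit has
$m\le B$. Suppose that $c\le B$. The primitive forms attached to the classes
in the orbit run, equally often, through a coset of the fourth powers in the
class group of discriminant $-|\det N|/c^2$. This coset has $\gg\Delta^{1/3}$
elements, while only $O(B^2)$ reduced forms of a given discriminant have
minimum at most $B$. So the classes with $m\le B$ make up a proportion
$O(\Delta^{-1/3})$ of the orbit. Summing over the orbits in $\LL(X)$ finishes
the proof.
\end{proof}

\section{FM partners on an arbitrary subvariety}

In this section we prove Theorem \ref{thm:zar}. We first recall what we need
from o-minimal geometry. ``Definable'' refers to the structure
$\R_{\mathrm{an},\exp}$.

Fix a basis of $L$ and a base point $\omega_0\in D$. Choose a semialgebraic
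fundamental set $\mathfrak F=J\mathfrak S\omega_0$ for $\Gamma$, where
$J\subset SO(V)$ is finite and $\mathfrak S$ is a Siegel set for the maximal
compact subgroup attached to $\omega_0$. Let $Z\subsetneq\F$ be closed and
algebraic. Denote by $Z^w$ the Zariski closure of the union of the
positive-dimensional weakly special subvarieties contained in $Z$.

\begin{theorem}\label{thm:tools}
{\rm 1) ([KUY])} The restriction of $\pi$ to $\mathfrak F$ is definable.

{\rm 2) (Ax-Lindemann theorem, [KUY] with [PT, Lemma 4.1])} Every connected
semialgebraic subset of $\pi^{-1}(Z)$ of positive dimension is mapped into
$Z^w$.

{\rm 3) ([Ul, Th\'eor\`eme 4.1] with [KUY])} The positive-dimensional weakly
special subvarieties of an irreducible Hodge generic proper subvariety of
$\F$ are not Zariski dense in it.

{\rm 4) ([O2, Theorem 1.1])} If $g\in SO(V)$ has denominator $n$ and
$g\mathfrak F\cap\mathfrak F\ne\emptyset$, then the entries of $g$ have height
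$O(n^{21})$.

{\rm 5) ([Pi, Theorem 3.6])} Given a definable family of sets $Y_\eta$ and
$\epsilon>0$, there is $c$ such that, for all $\eta$ and $A\ge1$, the rational
points of $Y_\eta$ of height at most $A$ lie in at most $cA^\epsilon$ blocks
contained in $Y_\eta$. A block is connected, and near each of its points it
coincides with a semialgebraic set.
\end{theorem}

In 3), Ullmo's hypothesis excluding product decompositions holds because
$SO(V)$ is simple.

\begin{lemma}\label{lem:zw}
The set $Z^w$ is contained in a finite union of sets $Z_B$ and $Z_f$.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of $Z^w$. By Theorem \ref{thm:tools} 3)
it is not Hodge generic. Take an irreducible analytic component
$\widetilde W$ of $\pi^{-1}(W)$ and a very general point
$[\eta]\in\widetilde W$. The Hodge group at $[\eta]$ is smaller than $SO(V)$,
and the Hodge tensors at $[\eta]$ remain Hodge on all of $\widetilde W$.

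If $\eta$ is orthogonal to a non-zero vector of $L$, then $W\subset Z_B$ for
some $B$. Otherwise $V$ is an irreducible Hodge structure of K3 type. By
Zarhin [Za], its endomorphism algebra $E$ is a totally real or CM field,
the adjoint acts on $E$ by complex conjugation, and $E\ne\Q$. The degree of
$E$ divides $\dim V=21$. So $E$ is totally real and its elements are
self-adjoint. The degree is not $21$, since $\mathrm{Re}\,\eta$ and
$\mathrm{Im}\,\eta$ lie in the same eigenspace. Hence $W\subset Z_f$, where
$f$ is the minimal polynomial of a generator of $E$ which preserves $L$.
\end{proof}

\begin{lemma}\label{lem:height}
Let $\eta_1,\eta_2\in\mathfrak F$ lie over points of $FM_d(X)$. Then
$\eta_2=g\eta_1$ for some $g\in SO(V)$ of height $O(\Delta^\kappa)$, where
$\kappa$ is an absolute constant.
\end{lemma}

\begin{proof}
We have $\eta_i=[\iota_i(\omega)]$ for primitive embeddings
$\iota_i:T\to L$. Their orthogonal complements $N_1,N_2$ are definite, and
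they are rationally isometric by Witt's theorem. By \eqref{eq:det}, their
reduced Gram matrices have entries $O(\Delta)$.

We claim that some isometry $\sigma:N_1\otimes\Q\to N_2\otimes\Q$ has
denominator polynomially bounded in $\Delta$. Let $e$ be the first reduced
basis vector of $N_1$. The form $(y,y)-(e,e)t^2$ on $N_2\oplus\Z$ is
isotropic. By Cassels' bound [Cs, Chapter 6, \S8], it has a non-trivial
integral zero $(y,t)$ whose size is polynomial in its coefficients. Here
$t\neq0$, since $N_2$ is definite. Put $\sigma(e)=y/t$. The lattices
$e^\perp\subset N_1$ and $y^\perp\subset N_2$ are rationally isometric. Their
determinants, and the index of $\Z e\oplus e^\perp$ in $N_1$, are
polynomially bounded. The claim follows by induction on the rank.

Put $g=\pm(\iota_2\iota_1^{-1}\oplus\sigma)$. As $\dim V$ is odd, one choice of
sign has determinant $1$. Since $\Delta L\subset\iota_1(T)\oplus N_1$, the
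denominator of $g$ is polynomially bounded. Now apply
Theorem \ref{thm:tools} 4).
\end{proof}

\begin{proposition}\label{prop:pw}
For every $\epsilon>0$ we have
$|FM_d(X)\cap(Z\setminus Z^w)|\ll_{Z,\epsilon}\Delta^\epsilon$.
\end{proposition}

\begin{proof}
The sets
$$
Y_\eta=\{g\in SO(V\otimes\R)\mid g\eta\in\mathfrak F\cap\pi^{-1}(Z)\},
\qquad\eta\in D,
$$
form a definable family which does not depend on $X$. Take
$\eta\in\mathfrak F$ over a point of $FM_d(X)$. By Lemma \ref{lem:height},
each point of $FM_d(X)\cap Z$ is $\pi(g\eta)$ for a rational $g\in Y_\eta$ of
height $O(\Delta^\kappa)$. These $g$ lie in $O(\Delta^\epsilon)$ blocks.

Suppose that the map $g\mapsto g\eta$ is not constant on a block, and let $g$
be a point of that block. The fibre through $g$ is closed in the block, so
by connectedness it is not open. It therefore contains a point $g'$ at which
the map is not locally constant. The image of a small connected
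semialgebraic neighbourhood of $g'$ in the block is a connected semialgebraic
subset of $\pi^{-1}(Z)$ of positive dimension containing $g\eta$. Hence
$\pi(g\eta)\in Z^w$. So every block accounts for at most one point of
$Z\setminus Z^w$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:zar}.}
We may assume that $P_d(X)\neq\emptyset$. Lemma \ref{lem:zw} and
Propositions \ref{prop:special} and \ref{prop:pw} give
$$
|P_d(X)\cap Z|\ll\Delta^{-\delta_0}|P_d(X)|+\Delta^\epsilon
\ll\Delta^{\epsilon-\delta_0}|P_d(X)| .
$$
Take $\epsilon=10^{-4}$. Summing over the partners of $X$ gives the
inequality for $FM_d(X)$. \qed

\section{Equidistribution of FM partners}

In this section we prove Theorem \ref{thm:equi}. Clearly 2) and 3) each
imply 4).

Suppose that 1) fails. On a subsequence, $s(X_k)$ tends to a finite limit
$a$. At each point of $FM_d(X_k)$, the lattice $L$ has a vector of Hodge
length $s(X_k)$. So at each limit point of these sets, $L$ has a non-zero
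vector of length $a$. For $v\neq0$, the function $\eta\mapsto\|v\|^2_\eta$ is
real analytic and non-constant on both components of $D$. Hence the limit
points have measure zero, and 4) fails.

It remains to deduce 2) and 3) from 1). Fix a prime $q\nmid2d$, chosen under
the second hypothesis so that it divides no $\Delta(X_k)$. For each $X_k$, the
space $R\otimes\Q_q$ is then isotropic: either its dimension is at least $5$,
or it contains a unimodular lattice of rank at least $3$. Put
$$
\mathcal G=SO(V\otimes\R)\times SO(V\otimes\Q_q),\qquad
\Omega=\Gamma_q\backslash\mathcal G ,
$$
where $\Gamma_q$ is the stabilizer of $\Lambda[1/q]$ in $SO(V)$. For
$g=(g_\infty,g_q)\in\mathcal G$, let $g_q\Lambda$ be the lattice obtained from
$\Lambda$ by applying $g_q$ at the prime $q$. The triple
$(g_q\Lambda,h,g_\infty\omega_0)$ defines a point of $\F$, and we obtain a
continuous map $\lambda:\Omega\to\F$.

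Since $(g_q\Lambda,h)\cong(\Lambda,h)$ by an isometry of determinant $1$,
$$
\Omega/SO(L\otimes\Z_q)=(\Gamma\cap SO(V))\backslash SO(V\otimes\R).
$$
The identity component $SO(V\otimes\R)^0$ acts transitively on this space.
Consequently $\lambda$ sends every $SO(V\otimes\R)^0$-invariant probability
measure on $\Omega$ to $\mu$.

For a connected semisimple $\Q$-subgroup $\mathbf H\subset SO(V)$, let
$H^+\subset\mathcal G$ be the image of the $(\R\times\Q_q)$-points of its
simply connected cover. We use the following consequence of Ratner's
theorems.

\begin{theorem}\label{thm:go} {\rm ([GO, Theorem 4.6])}
Let $\mathbf H_k\subset SO(V)$ be connected semisimple $\Q$-subgroups with no
anisotropic factor over $\Q_q$, and let $g_k\in SO(V\otimes\R)^0$. Suppose
that the homogeneous probability measures on
$\Gamma_q\backslash\Gamma_qH_k^+g_k$ converge to a probability measure $\nu$.
Then there are a connected $\Q$-subgroup $\mathbf J\subset SO(V)$ and elements
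$\gamma_k\in\Gamma_q$, $n_k\in H_k^+$ and $g\in\mathcal G$ such that:
\begin{enumerate}
\item[1)] $\gamma_k\mathbf H_k\gamma_k^{-1}\subset\mathbf J$ for all large
$k$, and $\gamma_kn_kg_k\to g$;
\item[2)] $\nu$ is the homogeneous measure on
$\Gamma_q\backslash\Gamma_qJ'g$ for a closed subgroup $J'$ of finite index in
$\mathbf J(\R)\times\mathbf J(\Q_q)$.
\end{enumerate}
\end{theorem}

For a surface $X$ in our sequence, let $\mathbf H=SO(R)$, and let $H_q^+$ be
the image of $Spin(R\otimes\Q_q)$. Since $R\otimes\Q_q$ is isotropic,
$\mathbf H$ has no anisotropic factor over $\Q_q$. By a {\it packet} we mean
an orbit of the group $SO(R)H_q^+$ on $\LL$. After changing the marking, we
may assume that a given packet contains $\Lambda$ and that
$[\omega]=g_X\omega_0$ with $g_X\in SO(V\otimes\R)^0$. Let $\nu_X$ be the
homogeneous probability measure on $\Gamma_q\backslash\Gamma_qH^+g_X$.

\step1 {\it The measure $\lambda_*\nu_X$ is the image under $x$ of the
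normalized weights on the packet.}

\begin{proof}
The group $\mathbf H(\R)$ fixes $\omega$, so $\lambda(ng_X)=x(n_q\Lambda)$ for
$n\in H^+$. Let $\Gamma_H=\Gamma_q\cap H^+$, and let $K_H$ be the stabilizer of
$\Lambda$ in $H_q^+$. The measure of the double coset of $n_q$ in
$\Gamma_H\backslash H_q^+/K_H$ is proportional to
$1/|\Gamma_H\cap n_qK_Hn_q^{-1}|$. So it suffices to show that any
$\gamma\in SO(R)$ with $\gamma n_q\Lambda=n_q'\Lambda$, where
$n_q,n_q'\in H_q^+$, belongs to $\Gamma_H$.

Such a $\gamma$ lies in $\Gamma_q$. The spinor norm of a rotation of an even
unimodular $\Z_p$-lattice is a unit modulo squares. Apply this to $\gamma$ at
$p\ne q$, and to $n_q'^{-1}\gamma n_q$ at $q$. We find that the spinor norm of
$\gamma$ has even valuation at every prime. It is positive because $R$ is
definite. Hence it is a square, and $\gamma\in H^+$.
\end{proof}

Now assume that $s(X_k)\to\infty$. Choose any packet for each $X_k$, and
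write $\nu_k$, $g_k$, $R_k$, $T_k$ for the resulting data. By
Proposition \ref{prop:tight}, every subsequence of $(\nu_k)$ has a further
subsequence converging to a probability measure $\nu$. Apply
Theorem \ref{thm:go} to it.

\step2 {\it The group $\mathbf J$ acts irreducibly on $V$ over $\Q$.}

\begin{proof}
Suppose that $W\ne0,V$ is invariant. The group $SO(R_k)$ acts irreducibly on
$R_k$ and trivially on $T_k$. So $\gamma_k^{-1}W$ either lies in
$T_k\otimes\Q$ or contains $R_k$. In the second case $\gamma_k^{-1}W^\perp$
lies in $T_k\otimes\Q$. On a subsequence we thus obtain a fixed non-zero
$v\in L$ such that $t_k=\gamma_k^{-1}v\in T_k[1/q]$.

The vector $t_k$ is fixed by $n_k$, so
$$
(\gamma_kn_kg_k)^{-1}v=(g_k^{-1}t_k,\,t_k)\in
(V\otimes\R)\times(V\otimes\Q_q).
$$
This sequence converges. The second coordinate shows that $q^jt_k\in T_k$
for some fixed $j$. The first shows that the Hodge length of $t_k$, which is
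$\|g_k^{-1}t_k\|_{\omega_0}$, is bounded. This contradicts
$s(X_k)\to\infty$.
\end{proof}

\step3 {\it We have $\mathbf J=SO(V)$.}

\begin{proof}
Fix a large $k$, and put $R'=\gamma_kR_k$ and $T'=\gamma_kT_k\otimes\Q$.
Identify
$$
\mathfrak{so}(V)=\wedge^2R'\oplus(R'\wedge T')\oplus\wedge^2T' .
$$
The Lie algebra $\mathfrak j$ of $\mathbf J$ contains $\wedge^2R'$, and $R'$ is
a non-trivial absolutely irreducible module for this subalgebra. Hence
$$
\mathfrak j=\wedge^2R'\oplus(R'\wedge W)\oplus\mathfrak a
$$
with rational subspaces $W\subset T'$ and $\mathfrak a\subset\wedge^2T'$. Since
$[\mathfrak a,R'\wedge W]\subset\mathfrak j$, we have $\mathfrak aW\subset W$.
So $R'\oplus W$ is $\mathfrak j$-invariant, and $W=T'$ by Step 2. Finally,
$[u\wedge t,u\wedge t']=\pm(u,u)\,t\wedge t'$ for $u\in R'$ and $t,t'\in T'$.
Thus $\mathfrak j$ contains $\wedge^2T'$ as well.
\end{proof}

\step4 {\it Conditions 2) and 3) hold.}

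\begin{proof}
By Step 3, $J'$ contains the normal subgroup $SO(V\otimes\R)^0$ of
$\mathcal G$, so $\lambda_*\nu=\mu$. Hence $\lambda_*\nu_k\to\mu$ for every
choice of packets. The same is then true for convex combinations of packet
measures. Both $\LL$ and $\LL(X_k)$ are unions of packets, by
Lemma \ref{lem:count} 3). Step 1 and Lemma \ref{lem:count} 2) now show that
$P_d(X_k)$ and $FM_d(X_k)$ are equidistributed when a point $y$ is given the
weight $1/|\Gamma_y|$. These weights lie between two positive constants, and
they are constant outside a closed subset of measure zero. They can
therefore be dropped.
\end{proof}

This completes the proof of Theorem \ref{thm:equi}.

\section{General models and non-Hausdorff properties}

Let $n(g)$ be the coefficient of $t^g$ in $\prod_{j\ge1}(1-t^j)^{-24}$.

\begin{corollary}\label{cor:zar}
Let $U\subset\F$ be a non-empty Zariski open set. Apart from finitely many
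N\'eron-Severi lattices, every K3 surface $X$ with $\rho(X)\ge3$ and
$P_d(X)\ne\emptyset$ has an ample polarization $H$ with $(X,H)\in U$. In
particular, with finitely many lattices excepted, $H$ can be chosen so that
$|H|$ contains exactly $n(d+1)$ rational curves, all integral and nodal.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:zar} to the union of $\F\setminus U$ and the non-ample
divisor. There are finitely many lattices of bounded rank and determinant,
so the first assertion follows.

Consider the locus where all members of $|H|$ are integral and all rational
members are nodal. It is constructible, and it contains the very general
point by Chen [Ch]. So it contains a non-empty Zariski open set. On this
locus the number of rational members is $n(d+1)$, by the Yau-Zaslow formula
[Be].
\end{proof}

For instance, outside finitely many N\'eron-Severi lattices, every K3 surface
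with $\rho\ge13$ is a smooth quartic with exactly $3200$ rational plane
sections.

\begin{corollary}\label{cor:open}
{\rm 1)} For each non-empty Euclidean open set $U\subset\F$ there is $c$
such that every K3 surface $X$ with $\rho(X)\ge6$, $P_d(X)\ne\emptyset$ and
$s(X)>c$ is isomorphic to a member of $U$.

{\rm 2)} There is an absolute constant $c$ such that the real regulator
$$
CH^2(X,1)\otimes\R\longrightarrow H^{1,1}(X,\R)
$$
is surjective for every K3 surface with $\rho(X)\ge13$ and $s(X)>c$.
\end{corollary}

\begin{proof}
A sequence of counterexamples to 1) with $s(X_k)\to\infty$ would contradict
Theorem \ref{thm:equi}. By Chen and Lewis [CL], the regulator is surjective on
a non-empty open subset of a moduli space $\F$. Surjectivity does not depend
on the polarization, so 2) follows from 1).
\end{proof}

\begin{theorem}\label{thm:insep}
Let $X$ and $Y$ be any two K3 surfaces. There are smooth projective families
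$\mathcal X$ and $\mathcal Y$ over the unit disk such that
$\mathcal X_0\cong X$, $\mathcal Y_0\cong Y$, and
$\mathcal X_{t_j}\cong\mathcal Y_{t_j}$ for $t_j=2^{-j}$, $j=1,2,\dots$.
\end{theorem}

\begin{proof}
Choose primitive ample classes on $X$ and $Y$. Consider the two polarized
Kuranishi families, over balls $U_1,U_2\subset\C^{19}$ centred at $0$. Their
maps to the respective moduli spaces are open. Let
$\Sigma\subset U_1\times U_2$ be the set of pairs with isomorphic fibres.

For each $k$ there is a K3 surface $X_k$ with $\rho=20$ and
$T(X_k)=\langle2k\rangle\oplus\langle2k\rangle$ [Hu, Chapter 14]. It has
polarizations of every even degree, and $s(X_k)=\sqrt{2k}$. Given non-empty
open subsets of $U_1$ and $U_2$, Corollary \ref{cor:open} shows that $X_k$
occurs over both when $k$ is large. Hence $\Sigma$ is dense.

Let $U_1\times U_2$ contain the ball of radius $\epsilon$ about $0$. We look
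for a map
$$
F(t)=\sum_{j\ge1}c_j\,t\prod_{i<j}(t-t_i),\qquad
c_j\in\C^{38},\quad |c_j|<4^{-j}\epsilon .
$$
Any such series converges uniformly on the unit disk, takes values in
$U_1\times U_2$, and vanishes at $0$. The value $F(t_j)$ depends only on
$c_1,\dots,c_j$, and the coefficient of $c_j$ in it is non-zero. As $\Sigma$ is
dense, we can choose the $c_j$ successively so that $F(t_j)\in\Sigma$. Pull
back the two families by $F$.
\end{proof}

\appendix
\section{Non-escape of mass}

We keep the notation of \S4 and prove the compactness statement used there.

\begin{proposition}\label{prop:tight}
For each $\theta>0$ there is a compact subset of $\Omega$ which has
$\nu_X$-measure at least $1-\theta$ for every packet of every surface $X$ as in
\S4 with $s(X)\ge1$.
\end{proposition}

For a non-zero rational subspace $W\subset V$ and $g\in\mathcal G$, let
$c_W(g)$ be the covolume of $W\cap g_qL$ in the Hodge metric of
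$g_\infty\omega_0$. If $\xi$ generates the top exterior power of $W\cap L$,
then
$$
c_W(g)=\|g_\infty^{-1}\xi\|_{\omega_0}\,\|g_q^{-1}\xi\|_q .
$$
Let $\Omega_\epsilon\subset\Omega$ be the set where $c_W\ge\epsilon$ for all
lines $W$. It is compact by Mahler's criterion. We need the following case of
the quantitative non-divergence theorem of Kleinbock and Tomanov.

\begin{theorem}\label{thm:kt} {\rm ([KT, \S9])}
Given $c,\theta>0$, there is $\epsilon>0$ with the following property. Let
$g\in\mathcal G$, let $u$ be a one-parameter unipotent subgroup of
$SO(V\otimes\Q_q)$, and let $I\subset\Q_q$ be a ball. If
$\sup_{t\in I}c_W(gu(t))\ge c$ for all $W$, then the proportion of $t\in I$
with $\Gamma_qgu(t)\notin\Omega_\epsilon$ is at most $\theta$.
\end{theorem}

\noindent{\it Proof of Proposition \ref{prop:tight}.}
We first bound $c_W$ from below on $H^+g_X$ when $W$ is
$\mathbf H$-invariant. The semisimple group $\mathbf H$ then fixes $\xi$. So
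$c_W$ is constant on $H^+g_X$, equal to the covolume of $W\cap L$ in the
metric of $\omega$. Either $W\subset T_\Q$ or $W^\perp\subset T_\Q$. In the
first case Minkowski's theorem and $s(X)\ge1$ give an absolute lower bound.
For the second case, note that the bilinear form identifies $V\otimes\R$ with
its dual isometrically for the Hodge metric. Therefore
$$
\mathrm{covol}(W\cap L)=\mathrm{covol}(L)\,\mathrm{covol}(W^\perp\cap L^*)
\ge(2d)^{-1/2}\,\mathrm{covol}(W^\perp\cap L).
$$
In both cases $c_W\ge c$ on $H^+g_X$, with $c>0$ depending only on $d$. Take
$\epsilon$ from Theorem \ref{thm:kt} for this $c$ and the given $\theta$.

Choose an isotropic $e\neq0$ and a non-isotropic $e'\perp e$ in
$R\otimes\Q_q$, and put $u(t)=\exp(t\,e\wedge e')\in H_q^+$. This subgroup lies
in no proper normal algebraic subgroup of $\mathbf H$. For $r\ne4$ this
follows from simplicity. For $r=4$, a nilpotent element of either simple
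factor has square zero on $R\otimes\overline{\Q}_q$, and $e\wedge e'$ does not.

Suppose that $W$ is not $\mathbf H$-invariant. Then the $n_q\in H_q^+$ for
which $n_qun_q^{-1}$ preserves $W$ lie in a proper algebraic subset, which has
measure zero. For every other $n_q$, the polynomial map
$t\mapsto u(-t)n_q^{-1}\xi$ is non-constant, so $c_W(ng_Xu(t))$ is unbounded.

There are countably many $W$, and for a given $n$ only finitely many have
$c_W(ng_X)<c$. Hence, for almost every $n\in H^+$, Theorem \ref{thm:kt}
applies to $g=ng_X$ and all sufficiently large balls $I$ about $0$. The measure
$\nu_X$ is $u$-invariant. Integrating the resulting bound and letting $I$
grow, we obtain $\nu_X(\Omega\setminus\Omega_\epsilon)\le\theta$ by Fatou's
lemma. \qed

\end{document}
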